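\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\a{\mathfrak a}
\def\e{\mathrm e}
\def\H{\mathrm H}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cZ{\mathcal Z}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\ep{\varepsilon}
\def\Coker{\operatorname{Coker}}
\def\rank{\operatorname{rank}}

\begin{document}

\title[Betti numbers in multiplicity codimension plus three]{The Betti numbers of Cohen--Macaulay rings\\ of multiplicity codimension plus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Betti numbers of every Cohen--Macaulay local ring whose multiplicity exceeds its codimension by three, in any dimension and characteristic. Unless the ring is stretched, the answer is a closed formula in the Kronecker invariants of a pencil of symmetric bilinear forms. All admissible invariants occur, so this gives the complete list of Betti sequences. We then compute the Betti numbers of all numerical semigroups generated by the integers from $m$ to $2m-1$ with two omissions. In particular we prove a conjecture of Goel, \c{S}ahin, Singh and Srinivasan on semigroups of Sally type, and show that its range is optimal.
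\end{abstract}

\maketitle

\section{Introduction and notation}

Let $(P,\n)$ be a regular local ring with residue field $k$, and let $\a\subseteq\n^2$ be an ideal of height $h\geq1$ such that $A=P/\a$ is Cohen--Macaulay. We write $\m$, $d$ and $\e(A)$ for the maximal ideal, the dimension and the multiplicity of $A$. The \emph{Betti numbers} of $A$ are the integers
$$\beta_i(A)=\dim_k\operatorname{Tor}_i^P(A,k)\qquad(0\leq i\leq h).$$
Thus $\beta_1(A)$ is the number of generators of $\a$ and $\beta_h(A)$ is the type of $A$. We fix a parameter ideal $Q$ which is a reduction of $\m$. Such an ideal exists when $k$ is infinite, and this can be arranged without changing $\e(A)$ or the Betti numbers. We put
$$R=A/Q\qquad\text{and}\qquad M=\m/Q.$$
Length is denoted by $\ell(-)$. We set $x_+=\max\{x,0\}$, and $\binom nj=0$ unless $0\leq j\leq n$.

One has $\e(A)=\ell(R)=1+h+\ell(M^2)$. When $\e(A)=h+1$, Sally \cite{S1} proved that $\beta_i(A)=i\binom{h+1}{i+1}$ for $i\geq1$. When $\e(A)=h+2$, the ring $R$ is \emph{stretched} in the sense of \cite{S2}, that is, $M^2$ is principal, and the Betti numbers depend only on $h$ and the type. In the next case, $\e(A)=h+3$, Hilbert functions were studied by Rossi and Valla \cite{RV}, and the number of generators of $\a$ by Elias and Valla \cite{EV}.

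The higher Betti numbers in this case have recently been studied for the following monomial curves. For $1\leq a<b\leq m-1$, let
$$\Gamma_m(a,b)=\langle\, m+i\mid 0\leq i\leq m-1,\ i\neq a,b\,\rangle.$$
For $b<m-1$ these are among the numerical semigroups of \emph{Sally type}. The ring $k[[\Gamma_m(a,b)]]$ has multiplicity $m$ and codimension $m-3$, and its Betti numbers are those of the graded ring $k[\Gamma_m(a,b)]$. Betti numbers of semigroups of Sally type are the subject of work by Goel, \c{S}ahin, Singh and Srinivasan \cite{GSSS} and by Batavia, Javadekar and Kumar \cite{BJK}, which leaves the following question open.

\begin{conj}[{\cite[Conjecture 6.4]{GSSS}, as stated in \cite[Section 6]{BJK}}]
Let $4\leq a\leq a'<m-1$. Then the $i$th Betti numbers of $\Gamma_m(a,a+1)$ and $\Gamma_m(a',a'+1)$ are equal for all $i\leq a-3$.
\end{conj}

We shall deduce the conjecture from a formula valid for every ring with $\e(A)=h+3$. Here $\ell(M^2)=2$, so the Hilbert function of $R$ is $(1,h,2)$ or $(1,h,1,1)$. In the first case, which is the main one, the formula involves the following invariants.

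\begin{defn}\label{def}
Suppose that $\e(A)=h+3$ and $M^3=(0)$. Choose a $k$-basis $s_1,s_2$ of $M^2$, and define symmetric bilinear forms $q_1,q_2$ on $M/M^2$ by
$$uv=q_1(u,v)s_1+q_2(u,v)s_2.$$
Let $V=(M/M^2)\otimes_k\overline k$, and regard $q_1,q_2$ as maps $V\to V^*$. On the line $\PP^1=\operatorname{Proj}\overline k[X,Y]$ we consider the sheaf
$$\cE=\Coker\big(Xq_1+Yq_2:V\otimes\cO(-1)\to V^*\otimes\cO\big).$$
Since $\cE$ is coherent and globally generated, it has a decomposition
$$\cE\cong\bigoplus_{l=1}^r\cO(\ep_l)\ \oplus\ \bigoplus_{\lambda\in\PP^1}\ \bigoplus_{t=1}^{s_\lambda}\cO_\lambda/\m_\lambda^{n_{\lambda,t}}$$
with $\ep_l\geq0$ and $n_{\lambda,1}\geq\dots\geq n_{\lambda,s_\lambda}\geq1$. For $J\subseteq\{1,\dots,r\}$ we put $\ep_J=\sum_{l\in J}\ep_l$.
\end{defn}

In classical language, the $\ep_l$ are the minimal indices of the pencil and the $n_{\lambda,t}$ are the degrees of its elementary divisors \cite[Chapter XII]{Ga}. We can now state our main theorem.

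\begin{thm}\label{main}
Suppose that $\e(A)=h+3$. Then
$$\beta_i(A)=i\binom{h+1}{i+1}-2\binom{h}{i-1}+\nu_{h-i}+\nu_{h-i+1}\qquad(1\leq i\leq h),$$
where the integers $\nu_j$ are as follows.
\begin{itemize}
\item[(1)] If $\m^3\subseteq Q$, then
$$\nu_j=\sum_{|J|=j}(\ep_J+2)+\sum_{l=1}^r\sum_{|J|=j-1}(\ep_l-\ep_J-1)_+
+\sum_{\lambda}\sum_{t=1}^{s_\lambda}n_{\lambda,t}\binom{r+t-1}{j-1},$$
where $J$ runs over the subsets of $\{1,\dots,r\}$.
\item[(2)] If $\m^3\not\subseteq Q$, then $\nu_j=\binom{h-1}{j}+\binom{\tau-1}{j}$, where $\tau$ is the type of $A$.
\end{itemize}
\end{thm}

The new content is assertion (1). Assertion (2) follows quickly from the known structure of stretched rings \cite{S2,EV}, and is included to make the list complete. For the semigroups in the conjecture, Theorem \ref{main} takes the following form.

\begin{thm}\label{main2}
Let $3\leq a\leq m-2$ and $A=k[[\Gamma_m(a,a+1)]]$. Then, for $1\leq i\leq m-3$,
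$$\beta_i(A)=i\binom{m-2}{i+1}-2\binom{m-3}{i-1}+2\binom{m-a-1}{i-a+1}+(a-1)\binom{m-a-1}{i-a+2}.$$
In particular the conjecture is true. Its range cannot be extended, because for $a<a'$ the Betti numbers of index $a-2$ differ by $a-1$.
\end{thm}

Our proof combines two familiar ideas. One is to read Koszul homology as a module over an exterior algebra, as in Green's work on linear syzygies \cite{Gr}. The other is to compute a cokernel by sheaf cohomology on a projective space, as in the geometric technique of \cite[Chapter 5]{W}. Kronecker invariants have been used in a related way for determinantal rings of matrices with two rows, for instance in \cite{NTV}.

Section 2 reduces the Betti numbers to the lengths of certain cokernels, and Section 3 computes these lengths. In Section 4 we show that all admissible invariants occur and draw further consequences. Section 5 treats all the semigroups $\Gamma_m(a,b)$ and contains the proof of Theorem \ref{main2}.

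\section{Preliminary Steps}

From now on we assume that $\e(A)=h+3$. Let $x_1,\dots,x_h$ be minimal generators of $M$, and let $(K,\partial)$ be their Koszul complex over $R$. We denote the standard basis of $K_i$ by $\{e_J\}_{|J|=i}$, and we put
$$c_i=\ell\big(M^2K_i/\partial(MK_{i+1})\big)\qquad(0\leq i\leq h).$$
Observe that $c_0=0$.

\begin{lem}\label{length}
For $1\leq i\leq h$ we have
$$\beta_i(A)=i\binom{h+1}{i+1}-2\binom h{i-1}+c_i+c_{i-1}.$$
\end{lem}

\begin{proof}
The $d$ generators of $Q$ form an $A$-regular sequence. Together with liftings of $x_1,\dots,x_h$, they generate $\m$ minimally. Hence $\beta_i(A)=\ell(\H_i(K))$.

Let $i\geq0$ and $z=\sum z_Le_L\in K_{i+1}$. The coefficient of $e_J$ in $\partial z$ is $\sum_{l\notin J}\pm z_{J\cup\{l\}}x_l$. So if $\partial z=0$, then every $z_L$ lies in $M$. It follows that $\partial K_{i+1}/\partial(MK_{i+1})\cong K_{i+1}/MK_{i+1}$. Since $\ell(M^2)=2$, we get
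$$\ell(\partial K_{i+1})=\binom h{i+1}+2\binom hi-c_i.$$
Therefore, for $i\geq1$,
\begin{align*}
\ell(\H_i(K))&=(h+3)\binom hi-\ell(\partial K_{i+1})-\ell(\partial K_i)\\
&=h\binom hi-\binom h{i+1}-2\binom h{i-1}+c_i+c_{i-1}.
\end{align*}
Finally, $h\binom hi-\binom h{i+1}=i\binom{h+1}{i+1}$.
\end{proof}

Thus Theorem \ref{main} amounts to the equalities $c_{h-j}=\nu_j$. For a linear form $\xi$ on a vector space, let $\iota_\xi$ denote contraction with $\xi$ on the exterior algebra. If $W$ has dimension $n$, then contraction against a generator of $\Lambda^nW$ gives isomorphisms
\begin{equation}\label{star}
\Lambda^{n-i}W^*\cong\Lambda^iW,
\end{equation}
under which multiplication by $\xi$ corresponds, up to sign, to $\iota_\xi$.

\begin{lem}\label{exterior}
Suppose that $M^3=(0)$. Then $c_{h-j}$ is the dimension of the cokernel of the map
$$V\otimes\Lambda^{j-1}V^*\to(\Lambda^jV^*)^{\oplus2},\qquad v\otimes\omega\mapsto\big(q_1(v)\wedge\omega,\ q_2(v)\wedge\omega\big).$$
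\end{lem}

\begin{proof}
Identify $K_i/MK_i$ with $\Lambda^i(M/M^2)$ by sending $e_l$ to the class of $x_l$. The map $\partial$ vanishes on $M^2K$, and for $v\in M$ we have
$$\partial(ve_J)=s_1\,\iota_{q_1(v)}(e_J)+s_2\,\iota_{q_2(v)}(e_J).$$
Now extend scalars to $\overline k$ and apply \eqref{star}.
\end{proof}

We shall also use the exactness of the Cartan complex in its first step. We recall the proof, to make it clear that the characteristic plays no role.

\begin{lem}\label{cartan}
Let $\varphi:V'\to U$ be an injective map of finite dimensional vector spaces. Then the kernel of
$$V'\otimes\Lambda^{j-1}U\to\Lambda^jU,\qquad v\otimes\omega\mapsto\varphi(v)\wedge\omega,$$
is spanned by the elements $v\otimes(\varphi(v)\wedge\eta)$ with $v\in V'$ and $\eta\in\Lambda^{j-2}U$.
\end{lem}

\begin{proof}
The span $D$ of these elements lies in the kernel. Choose a basis $v_1,\dots,v_p$ of $V'$, and extend the vectors $u_t=\varphi(v_t)$ to a basis of $U$. Then $D$ contains
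$$v_t\otimes(u_t\wedge\eta)\qquad\text{and}\qquad v_s\otimes(u_t\wedge\eta)+v_t\otimes(u_s\wedge\eta).$$
So, modulo $D$, the element $v_t\otimes u_J$ is zero if $t\in J$, and otherwise it depends, up to sign, only on $L=J\cup\{t\}$. The quotient by $D$ is therefore spanned by one element for each $j$-element set $L$ that meets $\{1,\dots,p\}$. The images $\pm u_L$ of these elements are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main step does not require the pencil to be symmetric. Let $V$ and $U$ be finite dimensional vector spaces over an algebraically closed field, let $\varphi_1,\varphi_2:V\to U$ be linear maps, and let $\varphi=X\varphi_1+Y\varphi_2$. We put
$$\cE=\Coker\big(V\otimes\cO(-1)\xrightarrow{\varphi}U\otimes\cO\big),\qquad
\cK=\ker\big(V\otimes\cO\xrightarrow{\varphi}U\otimes\cO(1)\big),$$
and we let $\cF$ be the quotient of $\cE$ by its torsion subsheaf. Both $\cK$ and $\cF$ are locally free.

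\begin{prop}\label{key}
Let $j\geq0$, and let $N_j$ be the cokernel of the map
$$V\otimes\Lambda^{j-1}U\to(\Lambda^jU)^{\oplus2},\qquad v\otimes\omega\mapsto\big(\varphi_1(v)\wedge\omega,\ \varphi_2(v)\wedge\omega\big).$$
Then there is an exact sequence
$$0\to\H^1(\PP^1,\cK\otimes\Lambda^{j-1}\cF)\to N_j\to\H^0\big(\PP^1,(\Lambda^j\cE)(1)\big)\to0.$$
\end{prop}

\begin{proof}
The case $j=0$ is clear, so let $j\geq1$. Consider the map of sheaves
$$\psi:V\otimes\Lambda^{j-1}U\otimes\cO\to\Lambda^jU\otimes\cO(1),\qquad v\otimes\omega\mapsto\varphi(v)\wedge\omega.$$
Then $N_j=\Coker\H^0(\psi)$ and $\Coker\psi=(\Lambda^j\cE)(1)$. Let $\cZ$ and $\cB$ be the kernel and the image of $\psi$. Since $\H^1(\cO)=0$, we have $\H^1(\cB)=0$, and the cokernel of $V\otimes\Lambda^{j-1}U\to\H^0(\cB)$ is $\H^1(\cZ)$. This gives an exact sequence
$$0\to\H^1(\cZ)\to N_j\to\H^0\big((\Lambda^j\cE)(1)\big)\to0.$$
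It remains to compute $\H^1(\cZ)$.

For $v\in V$ and $\eta\in\Lambda^{j-2}U$, the element $v\otimes(\varphi(v)\wedge\eta)$ defines a map $\cO(-1)\to\cZ$. Let $\cD\subseteq\cZ$ be the sum of the images of these maps. It is a quotient of a finite direct sum of copies of $\cO(-1)$. Hence $\H^1(\cD)=0$, and $\H^1(\cZ)\cong\H^1(\cZ/\cD)$.

We examine $\cZ/\cD$ at a closed point $\lambda$. Put $O=\cO_\lambda$, trivialize $\cO(1)$ near $\lambda$, and write $V_O=V\otimes O$ and $U_O=U\otimes O$. The expression $v\otimes(\varphi(v)\wedge\eta)$ is quadratic in $v$ and linear in $\eta$. Expanding it in bases shows that $\cD_\lambda$ is the $O$-span of these expressions for all $v\in V_O$ and $\eta\in\Lambda^{j-2}U_O$.

As $O$ is a discrete valuation ring, we may write $V_O=\cK_\lambda\oplus V'$, with $\varphi$ injective on $V'$. Let $Z'$ be the kernel of $\psi$ on $V'\otimes\Lambda^{j-1}U_O$. Let $D'\subseteq Z'$ be the span of the elements $v'\otimes(\varphi(v')\wedge\eta)$ with $v'\in V'$. If $v=\kappa+v'$ with $\kappa\in\cK_\lambda$, then
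$$v\otimes(\varphi(v)\wedge\eta)=\kappa\otimes(\varphi(v')\wedge\eta)+v'\otimes(\varphi(v')\wedge\eta).$$
Consequently
$$\cZ_\lambda=(\cK_\lambda\otimes\Lambda^{j-1}U_O)\oplus Z',\qquad
\cD_\lambda=\big(\cK_\lambda\otimes(\varphi(V')\wedge\Lambda^{j-2}U_O)\big)\oplus D',$$
and so
$$(\cZ/\cD)_\lambda=(\cK_\lambda\otimes\Lambda^{j-1}\cE_\lambda)\oplus Z'/D'.$$
Lemma \ref{cartan}, applied over the fraction field of $O$, shows that $Z'/D'$ is a torsion module.

Thus the inclusion $\cK\otimes\Lambda^{j-1}U\subseteq\cZ$ induces a map of sheaves
$$\cK\otimes\Lambda^{j-1}\cE\to\cZ/\cD$$
which, on each stalk, is the inclusion of a direct summand with torsion complement. This map becomes an isomorphism when both sides are divided by their torsion subsheaves, and the left side then becomes $\cK\otimes\Lambda^{j-1}\cF$. Torsion sheaves on $\PP^1$ have no higher cohomology. Therefore $\H^1(\cZ/\cD)\cong\H^1(\cK\otimes\Lambda^{j-1}\cF)$.
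\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{length}, it suffices to show that $c_{h-j}=\nu_j$ for $0\leq j\leq h$.

(1) We apply Proposition \ref{key} with $U=V^*$ and $\varphi_t=q_t$. By Lemma \ref{exterior}, $c_{h-j}=\dim N_j$. The pencil is symmetric, so dualizing the presentation of $\cE$ gives
$$\cK\cong\cE^\vee=\cF^\vee\cong\bigoplus_l\cO(-\ep_l).$$
Hence
$$\dim\H^1(\cK\otimes\Lambda^{j-1}\cF)=\sum_l\sum_{|J|=j-1}\dim\H^1\big(\cO(\ep_J-\ep_l)\big)
=\sum_l\sum_{|J|=j-1}(\ep_l-\ep_J-1)_+.$$

The sheaf $\Lambda^j\cE$ is the direct sum of $\Lambda^j\cF=\bigoplus_{|J|=j}\cO(\ep_J)$ and a torsion sheaf. The first summand contributes $\sum_{|J|=j}(\ep_J+2)$ to the dimension of $\H^0((\Lambda^j\cE)(1))$.

To find the torsion at $\lambda$, order the cyclic summands of $\cE_\lambda$ so that the $r$ free ones come first, followed by those of lengths $n_{\lambda,1}\geq n_{\lambda,2}\geq\cdots$. Then $\Lambda^j\cE_\lambda$ is the direct sum of the tensor products of $j$ distinct summands. If the last factor of such a product is the $t$th torsion summand, the product has length $n_{\lambda,t}$. There are $\binom{r+t-1}{j-1}$ products of this kind. Adding the three contributions, we obtain $\dim N_j=\nu_j$.

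(2) Now $M^2/M^3$ and $M^3$ have length one, and $M^4=(0)$. Choose generators $w$ of $M^2$ and $w'$ of $M^3$. Define nonzero forms $\mu$ and $\xi$ on $M/M^2$ by
$$uv\equiv\mu(u,v)w\pmod{M^3},\qquad uw=\xi(u)w'.$$
The product $\mu(u,v)\xi(u')$ is symmetric in $u,v,u'$, so $\mu$ is a scalar multiple of $\xi\otimes\xi$. Choose the generators of $M$ so that $\xi(x_1)\neq0$ and $\xi(x_l)=0$ for $l\geq2$. Then $M^2=(x_1^2)$, $M^3=(x_1^3)$, and $x_lM\subseteq M^3$ for $l\geq2$. After subtracting multiples of $x_1^2$ from the $x_l$, we may assume that $x_1x_l=0$ for $l\geq2$.

Let $W$ be the $k$-span of $e_2,\dots,e_h$. Define a symmetric form $q$ on $W$ by $x_lx_{l'}=q(e_l,e_{l'})x_1^3$, and put $\sigma=h-1-\rank q$. We have
$$\partial(x_1K_{i+1})=\bigoplus_{1\notin J}M^2e_J,\qquad
\partial(x_le_J)=x_1^3\,\iota_{q(e_l)}(e_J)\quad(l\geq2).$$
Therefore $M^2K_i/\partial(MK_{i+1})$ is the quotient of $\bigoplus_{1\in J}M^2e_J$ by the submodule $x_1^3\,e_1\wedge\sum_l\iota_{q(e_l)}(\Lambda^iW)$. By \eqref{star},
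$$\Lambda^{i-1}W\Big/\sum_l\iota_{q(e_l)}(\Lambda^iW)\cong\Lambda^{h-i}\big(W^*/q(W)\big).$$
It follows that $c_i=\binom{h-1}{i-1}+\binom{\sigma}{h-i}$, that is, $c_{h-j}=\binom{h-1}{j}+\binom\sigma j$. Lemma \ref{length} now gives $\tau=\beta_h(A)=\sigma+1$, and the proof is complete.
\end{proof}

\section{Consequences}

We first determine which invariants occur in Theorem \ref{main} (1). Taking degrees in the exact sequence
$$0\to\cK(-1)\to V\otimes\cO(-1)\to V^*\otimes\cO\to\cE\to0$$
gives
\begin{equation}\label{size}
h=\sum_{l=1}^r(2\ep_l+1)+\sum_{\lambda,t}n_{\lambda,t}.
\end{equation}
The member of the pencil at $\lambda$ has rank $h-r-s_\lambda$. Since $q_1$ and $q_2$ are linearly independent, we also have
\begin{equation}\label{indep}
r+s_\lambda<h\quad\text{for all }\lambda\in\PP^1.
\end{equation}
There are no other restrictions.

\begin{prop}\label{exist}
Let $k$ be algebraically closed and let $d\geq0$. Every family $(\ep_l,n_{\lambda,t})$ satisfying \eqref{size} and \eqref{indep} comes from a $d$-dimensional Cohen--Macaulay local ring $A$ with $\e(A)=h+3$ and $\m^3\subseteq Q$.
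\end{prop}

\begin{proof}
Let $L_\ep$ be the $(\ep+1)\times\ep$ matrix with $X$ on the diagonal, $Y$ just below it, and zeros elsewhere. Its cokernel is $\cO(\ep)$, and its transpose is surjective as a map of sheaves. So the symmetric matrix
$$\begin{pmatrix}0&L_\ep\\ L_\ep^{T}&0\end{pmatrix}$$
of size $2\ep+1$ has cokernel $\cO(\ep)$.

Next, let $y$ be a nonzero linear form vanishing at $\lambda$, and let $y'$ be one that does not vanish there. Consider the $n\times n$ matrix whose $(i,j)$ entry is $y$ if $i+j=n+1$, is $y'$ if $i+j=n$, and is zero otherwise. It is symmetric, its determinant is $\pm y^n$, and it has corank one at $\lambda$. So its cokernel is $\cO_\lambda/\m_\lambda^n$.

A direct sum of such matrices is a pencil $Xq_1+Yq_2$ on $V=k^h$ with the given invariants. By \eqref{indep}, the forms $q_1,q_2$ are independent. They make $R=k\oplus V\oplus k^2$ a commutative graded ring with Hilbert function $(1,h,2)$. We take $A=R[[T_1,\dots,T_d]]$ and $Q=(T_1,\dots,T_d)$.
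\end{proof}

In Theorem \ref{main} (2), every type $1\leq\tau\leq h$ occurs, since the form $q$ in the proof can be chosen freely. We have therefore found all the Betti sequences of rings with $\e(A)=h+3$. In contrast with the case $\e(A)\leq h+2$, they are far from being determined by the type.

\begin{cor}
Let $p(h)$ be the number of partitions of $h$. The Cohen--Macaulay local rings of codimension $h$, multiplicity $h+3$ and type two have at least $p(h)-1$ different Betti sequences.
\end{cor}

\begin{proof}
Take $r=0$, and attach to a single point a partition $(n_t)\neq(1,\dots,1)$ of $h$. By Proposition \ref{exist} these invariants occur, and
$$\sum_j\nu_jx^j=2+x\sum_tn_t(1+x)^{t-1}.$$
Hence $\nu_0=2$, $\nu_1=h$ and $\beta_h(A)=2$. The Betti numbers determine the $\nu_j$ recursively, and the $\nu_j$ determine the partition.
\end{proof}

The first Betti numbers, on the other hand, are governed by a single rank. The next statement is in the spirit of the vanishing and nonvanishing theorems for linear syzygies; compare \cite{Gr}.

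\begin{cor}\label{rank}
Suppose that $\m^3\subseteq Q$. Let $\rho$ be the least rank of a nonzero form in the pencil over $\overline k$. Then $\nu_j\neq0$ if and only if $0\leq j\leq h-\rho$. Consequently, for $1\leq i\leq h$,
$$\beta_i(A)\geq i\binom{h+1}{i+1}-2\binom h{i-1},$$
with equality if and only if $i<\rho$.
\end{cor}

\begin{proof}
We have $h-\rho=r+\max_\lambda s_\lambda$. In Theorem \ref{main} (1), the first sum is positive exactly when $0\leq j\leq r$. The second sum vanishes for $j>r$, since any set $J$ occurring in it then contains $l$. For $j>r$, the third sum is positive exactly when $j\leq r+\max_\lambda s_\lambda$.
\end{proof}

The number $\nu_{h-1}$ also determines the Poincar\'e series
$$P_A(x)=\sum_i\dim_k\operatorname{Tor}^A_i(k,k)\,x^i.$$
This is a short deduction from two known results, in which $H$ denotes the Hilbert series.
\begin{itemize}
\item A commutative quadratic algebra $S$ with $\dim S_2\leq2$ is Koszul (Backelin \cite{B}; see also \cite{C}).
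\item If $R$ is standard graded with $R_3=0$, and $R^!$ is its quadratic dual, then
$$P_R(x)^{-1}=(1+x^{-1})H_{R^!}(x)^{-1}-x^{-1}H_R(-x)$$
(L\"ofwall \cite{L}).
\end{itemize}

\begin{cor}\label{poincare}
Suppose that $A$ contains a field and that $\m^3\subseteq Q$. Then $\nu_{h-1}\leq2$ and
$$P_A(x)=\frac{(1+x)^d}{1-hx+(2-\nu_{h-1})x^2}.$$
\end{cor}

\begin{proof}
The ring $R$ is standard graded, and $P_A(x)=(1+x)^dP_R(x)$. Let $S$ be the algebra defined by the quadratic relations of $R$. Then $\dim S_3$ is the number of minimal cubic relations of $R$, which is $c_1=\nu_{h-1}$. By Macaulay's bound, $2\geq\dim S_3\geq\dim S_4\geq\cdots$.

We claim that $\dim S_j=c_1$ for all $j\geq3$. This is clear if $c_1=0$, and it follows from Gotzmann's persistence theorem if $c_1=2$. If $c_1=1$, then by Corollary \ref{rank} the pencil contains a nonzero form $\xi\otimes\xi$. All the quadratic relations vanish at the point $\xi$, so no $S_j$ is zero, and the claim follows.

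Thus $H_S(x)=H_R(x)+c_1x^3/(1-x)$. As $S$ is Koszul, $H_{R^!}(x)^{-1}=H_S(-x)$. L\"ofwall's formula now gives $P_R(x)^{-1}=H_R(-x)-c_1x^2$.
\end{proof}

\section{Semigroups of Sally type}

In this section $k$ is any field, $m\geq5$, $1\leq a<b\leq m-1$, and
$$A=k[[\Gamma_m(a,b)]]\subseteq k[[T]].$$
We take $Q=(T^m)$, so that $h=m-3$. For $(a,b)\neq(2,3)$ we define
$$(f,g,c)=\begin{cases}
(a,\ b,\ a)&\text{if }a\geq2,\\
(m-b,\ m-1,\ m-b)&\text{if }a=1\text{ and }b\leq3,\\
(b-2,\ m-1,\ b-1)&\text{if }a=1\text{ and }b\geq4.
\end{cases}$$
In each case $f\leq c<g$. We put
$$\delta=g-f,\qquad z=m-1-g,\qquad u=\Big\lfloor\frac{c-1}{\delta}\Big\rfloor.$$
Divide $\{1,\dots,g-1\}$ into congruence classes modulo $\delta$. Let $n_1\geq n_2\geq\cdots$ be the sizes of those classes that contain neither $c$ nor $g-c$.

\begin{thm}\label{sally}
For $1\leq i\leq m-3$ we have
$$\beta_i(A)=i\binom{m-2}{i+1}-2\binom{m-3}{i-1}+\nu_{m-3-i}+\nu_{m-2-i},$$
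where the integers $\nu_j$ are as follows.
\begin{itemize}
\item[(1)] If $(a,b)=(2,3)$, then $\nu_0=2$, and $\nu_j=\binom{m-4}{j}$ for $j\geq1$.
\item[(2)] If $(a,b)\neq(2,3)$ and $2c\equiv g\pmod\delta$, then
$$\nu_j=2\binom zj+u\binom z{j-1}+\sum_{t=1}^{\delta-1}n_t\binom{z+t-1}{j-1}.$$
\item[(3)] If $(a,b)\neq(2,3)$ and $2c\not\equiv g\pmod\delta$, then
$$\nu_j=2\binom{z+1}j+(2u-1)_+\binom z{j-1}+\sum_{t=1}^{\delta-2}n_t\binom{z+t}{j-1}.$$
\end{itemize}
In particular, the Betti numbers do not depend on $k$.
\end{thm}

The proof has two steps. We first write down the pencil, and then decompose its cokernel.

\begin{lem}\label{pencil}
If $(a,b)=(2,3)$, then $M^3\neq(0)$ and $A$ has type one. Otherwise $M^3=(0)$, and the pencil is the direct sum of a zero pencil of size $z$ and of the following pencil. Its basis is $\{v_i\mid1\leq i\leq g-1,\ i\neq c\}$, and its only nonzero values on this basis are
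$$q_1(v_i,v_j)=1\ \text{ for }i+j=f,\qquad q_2(v_i,v_j)=1\ \text{ for }i+j=g.$$
\end{lem}

\begin{proof}
Let $N=\{1,\dots,m-1\}\setminus\{a,b\}$. For $i\in N$, let $y_i$ be the image of $T^{m+i}$ in $R$. Let $w_a$ and $w_b$ be the least elements of the semigroup congruent to $a$ and $b$ modulo $m$. Then $1$, the $y_i$, $T^{w_a}$ and $T^{w_b}$ form a basis of $R$. A product of two or more $y_i$ is nonzero exactly when its exponent is $w_a$ or $w_b$.

For $s\in\{a,b\}$, we have $w_s=2m+s$ if and only if $s\in N+N$. If this fails but $m+s\in N+N$, then $w_s=3m+s$. This gives
$$(w_a,w_b)=\begin{cases}
(2m+a,\ 2m+b)&\text{if }a\geq2\text{ and }(a,b)\neq(2,3),\\
(3m+1,\ 3m+b)&\text{if }a=1\text{ and }b\leq3,\\
(3m+1,\ 2m+b)&\text{if }a=1\text{ and }b\geq4,\\
(2m+2,\ 3m+3)&\text{if }(a,b)=(2,3).
\end{cases}$$

In the last case $y_1^3\neq0$. For $i\geq4$ we have $y_1y_i=0$ and $y_iy_{m+3-i}=y_1^3$. So the socle of $R$ is generated by $y_1^3$.

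In the other cases, every product of three $y_i$ has exponent larger than both $w_a$ and $w_b$. Hence $M^3=(0)$. The two forms take the value $1$ on $(y_i,y_j)$ when $i+j=w_a-2m$ and when $i+j=w_b-2m$, respectively, and the value $0$ otherwise. In the first case we put $v_i=y_i$, and the $y_i$ with $i>b$ span the zero pencil. In the second case we put $v_i=y_{m-i}$, and in the third $v_i=y_{i+1}$. Up to the order of the two forms, this gives the stated pencil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sally}]
Assertion (1) follows from Lemma \ref{pencil} and Theorem \ref{main} (2). Suppose that $(a,b)\neq(2,3)$. The zero pencil contributes $\cO^{\oplus z}$ to $\cE$. The rest of $\cE$ is generated by the dual basis $\{v_j^*\}$. The relation coming from $v_{g-j}$ is
$$Xv^*_{j-\delta}+Yv^*_j=0\qquad(1\leq j\leq g-1,\ j\neq g-c),$$
with the convention that $v_j^*=0$ when $j\leq0$ or $j=c$.

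This presentation splits according to the class of $j$ modulo $\delta$. For a class with $n$ elements, call the generators $\gamma_1,\dots,\gamma_n$, in increasing order of the index. The relations are
$$Y\gamma_1=0,\qquad X\gamma_{l-1}+Y\gamma_l=0\quad(2\leq l\leq n),$$
with two modifications. Since $c+\delta\geq g$, the number $c$ is the largest in its class, and in that class $\gamma_n$ is replaced by zero. Since $g-c\leq\delta$, the number $g-c$ is the smallest in its class, and in that class the first relation is absent. These two classes are interchanged by $j\mapsto g-j$, and each has $u+1$ elements. We obtain the following summands of $\cE$.
\begin{itemize}
\item A class of size $n$ containing neither $c$ nor $g-c$ gives a cyclic torsion sheaf of length $n$ at the point $Y=0$.
\item A class containing both gives a cyclic torsion sheaf of length $u$ at the point $X=0$.
\item A class containing only $g-c$ gives $\cO(u)$.
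\item A class containing only $c$ gives zero.
\end{itemize}

If $2c\equiv g\pmod\delta$, then $r=z$ and every $\ep_l$ is zero. The partition at $Y=0$ is $(n_1,\dots,n_{\delta-1})$, and there is one summand of length $u$ at $X=0$. Theorem \ref{main} (1) gives assertion (2).

If $2c\not\equiv g\pmod\delta$, then $r=z+1$ and $(\ep_l)=(u,0,\dots,0)$. The only torsion is at $Y=0$, with partition $(n_1,\dots,n_{\delta-2})$. The first two sums in Theorem \ref{main} (1) are
$$2\binom{z+1}j+u\binom z{j-1}\qquad\text{and}\qquad(u-1)_+\binom z{j-1}.$$
Since $u+(u-1)_+=(2u-1)_+$, assertion (3) follows.
\end{proof}

For example, $\Gamma_7(3,5)=\langle7,8,9,11,13\rangle$ falls under assertion (3), with $\delta=2$ and $z=u=1$. So $(\nu_0,\nu_1,\nu_2)=(2,5,3)$, and the Betti numbers are $1,8,15,11,3$.

\begin{proof}[Proof of Theorem \ref{main2}]
For $b=a+1$ and $a\geq3$ we have $\delta=1$, $z=m-a-2$ and $u=a-1$. By Theorem \ref{sally} (2), $\nu_j=2\binom zj+(a-1)\binom z{j-1}$. Therefore
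$$\nu_j+\nu_{j+1}=2\binom{m-a-1}{j+1}+(a-1)\binom{m-a-1}{j}.$$
Substituting $j=m-3-i$ gives the stated formula. Its last two terms vanish for $i\leq a-3$, and their sum is $a-1$ for $i=a-2$. Its first two terms do not depend on $a$. This proves both the conjecture and its sharpness.
\end{proof}

Finally, \cite[Question 6.2 (b)]{BJK} asks whether the Poincar\'e series of the ring of $\Gamma_m(2,b)$ is rational for $4\leq b<m$. By Theorem \ref{sally}, $\nu_{m-4}$ equals $2$ for $b=4,5$, and equals $1$ for $b\geq6$. So Corollary \ref{poincare} gives the series explicitly.

\begin{cor}
Let $A=k[[\Gamma_m(2,b)]]$ with $4\leq b<m$. Then
$$P_A(x)=\frac{1+x}{1-(m-3)x}\ \text{ if }b\leq5,\qquad
P_A(x)=\frac{1+x}{1-(m-3)x+x^2}\ \text{ if }b\geq6.$$
\end{cor}

\end{document}
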